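\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bh}{\mathbf{h}}
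\newcommand{\bK}{\mathbf{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\title{Andrews--Gordon identities and the shuffle algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Huang, Jiang and Oblomkov which extends the full family of Andrews--Gordon identities to every rank. It attaches $\frac{(a-1)(b-1)}2+1$ manifestly positive multisums to the $(a,b)$ torus knot, and asserts that each of them is an infinite product and a character of the minimal model $\mathcal W_a(a,a+b)$. In arbitrary rank, this was known for the sum without linear terms. We determine all the products, and prove a finite two-parameter refinement in terms of cylindric partitions. As in the work of Gorsky and Negu\c t on refined knot invariants, the two sides come from one constant term in the shuffle algebra and are exchanged by the symmetry $q\leftrightarrow t$. The linear terms are produced by an operator-valued deformation of this constant term.
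\end{abstract}

\maketitle

\section{Introduction}

In \cite{HJO}, Huang, Jiang and Oblomkov computed the motives of certain higher rank Quot schemes of the singularity $X^a=Y^b$, whose link is the $(a,b)$ torus knot. The answer is a $q$-hypergeometric sum, and they conjectured that it leads to Andrews--Gordon identities in every rank. The classical identities \cite{And} belong to the root system $A_1$, and their $A_2$ analogues were found in \cite{ASW,War}. We refer to \cite{War} for the history of the problem in higher rank.

Fix coprime integers $1<a<b$. Let $\Gamma=a\BN+b\BN$, where $\BN=\{0,1,\ldots\}$, and let
$$
G=\BN\setminus\Gamma=\{g_1<\ldots<g_\delta\},\qquad \delta=\frac{(a-1)(b-1)}2,\qquad g_\delta=ab-a-b.
$$
Throughout, $\bn=(n_g)_{g\in G}$ runs over the vectors of nonnegative integers with $n_g\ge n_{g-a},n_{g-b}$, where $n_i=0$ for $i<0$. Write $(q)_n=(q;q)_n$. For $0\le r\le\delta$, put:
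$$
\dinv(\bn)=\sum_{\substack{i,j\in G\\ 0\le j-i<a}}n_in_j-\sum_{\substack{i,j\in G\\ b\le j-i<a+b}}n_in_j,
$$
$$
\Psi_r(\bn;q)=q^{\dinv(\bn)+n_{g_1}+\ldots+n_{g_r}}\prod_{g\in G}\frac{(q)_{n_g-n_{g-a-b}}}{(q)_{n_g-n_{g-a}}(q)_{n_g-n_{g-b}}}.
$$
Conjecture 1.8 of \cite{HJO} states that $\sum_\bn\Psi_r(\bn;q)=\prod_i(1-q^i)^{-p(i)}$ for some nonnegative $(a+b)$-periodic function $p$, and that this product is a normalized character of $\mathcal W_a(a,a+b)$. We prove it in the following explicit form.

\begin{theorem}
\label{thm:main}
Let $0\le r\le\delta$. For $1\le j\le a$, let $\mu_j$ be the number of integers congruent to $(j-1)b$ modulo $a$ among the $\delta-r$ smallest elements of $\Gamma$. Let $A=\{\mu_j-j\}\subset\BZ/(a+b)$. Then:
\begin{equation}
\label{eqn:main}
\sum_\bn\Psi_r(\bn;q)=\prod_{i\ge1,\ (a+b)\nmid i}\frac1{(1-q^i)^{|A\setminus(A+i)|-1}}.
\end{equation}
The right hand side is the normalized character of the $\mathcal W_a(a,a+b)$-module labeled by the level $b$ weight with coordinates $(b-\mu_1+\mu_a,\mu_1-\mu_2,\ldots,\mu_{a-1}-\mu_a)$.
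\end{theorem}

For $a=2$ these are the Andrews--Gordon identities. The case $r=0$, which generalizes the first Rogers--Ramanujan identity, was settled for $a=3$ in \cite{HLOP,LO}, and then for all $a$ by Huang, Lau and Ono \cite{HLO}. To our knowledge, the cases $r>0$ were open for $a\ge4$. Among them is $r=\delta$, which generalizes the second Rogers--Ramanujan identity and gives the vacuum character.

Theorem \ref{thm:main} follows from a finer statement. Let $\Gamma_r$ be the set $\Gamma$ with its $\delta-r$ smallest elements removed. A \emph{cylindric partition} on $\Gamma_r$ is a finitely supported function $\pi:\Gamma_r\to\BN$ with $\pi(i)\ge\pi(i+a),\pi(i+b)$. Its size $|\pi|$ is the sum of its values.

\begin{theorem}
\label{thm:cyl}
For $0\le r\le\delta$, the cylindric partitions on $\Gamma_r$ have the generating function:
$$
\sum_\pi z^{\max\pi}q^{|\pi|}=\frac1{(zq;q)_\infty}\sum_\bn z^{n_{g_\delta}}\,\Psi_r(\bn;q).
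$$
\end{theorem}

For $r=0$ this is the finite identity of \cite{HLO}, which was proved there by comparing $q$-difference equations. Our proof is independent of it. In rank three, other sums for such generating functions can be found in \cite{War,CNTW}.

The method comes from the paper \cite{GN} of Gorsky and Negu\c t, which builds on \cite{Neg}. There, the operator attached to a colored torus knot is realized in the shuffle algebra, so that the knot invariant becomes a constant term. The kernel of this constant term is symmetric in $q$ and $t$, and this proves Cherednik's duality for superpolynomials. We will show that Theorem \ref{thm:cyl} is a specialization of a duality of the same kind, Theorem \ref{thm:qt} below.

The obstacle is the linear term $n_{g_1}+\ldots+n_{g_r}$, which for $0<r<\delta$ is not one of the gradings of the superpolynomial. We account for it by inserting in the constant term a minor of a product of infinite matrices. These matrices depend on $q$ and $t$ only through $qt$ and $(1-q)(1-t)$, so the symmetry survives. Topologically, the insertion adds a second puncture to the torus.

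Several other ingredients are borrowed. The use of the nonsymmetric Cauchy kernel to expand a constant term is due to \cite{BHMPS}. The form of our minor was suggested by formulas for observables of symmetric Hall--Littlewood measures in \cite{BM}. The link between affine Hecke algebras, skeins on the torus and the elliptic Hall algebra is developed in \cite{MS,GN2}, and Lemma \ref{lem:morton} is due to Morton \cite{Mor}. Our lattice counts follow \cite{GKM}; see also \cite{CM,HJO}.

The paper is organized as follows. In Section \ref{sec:hecke}, we construct the deformed kernel and interpret it in terms of lattices. In Section \ref{sec:shuffle}, we map links in the twice punctured torus to a shuffle algebra, and prove the symmetry in $q$ and $t$. In Section \ref{sec:count}, we express the resulting constant terms by counting subspaces over a finite field. In Section \ref{sec:id}, we evaluate one combination of them in two ways and deduce the identities.

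\section{Affine Hecke algebras and Cauchy kernels}
\label{sec:hecke}

\subsection{The polynomial representation}

Let $0<q,t<1$ and $v=q^{1/2}$. The affine Hecke algebra $\CH_N$ of $GL_N$ has generators $\Pi^{\pm1}$ and, if $N>1$, $T_i$ for $i\in\BZ/N$. They satisfy the braid relations and:
$$
\Pi T_i=T_{i+1}\Pi,\qquad T_i-T_i^{-1}=v^{-1}-v.
$$
Let $H_N$ be the subalgebra generated by $T_1,\ldots,T_{N-1}$. The elements
$$
X_i=T_{i-1}^{-1}\cdots T_1^{-1}\,\Pi\,T_{N-1}\cdots T_i
$$
commute, and their symmetric Laurent polynomials are central. The algebra $\CH_N$ acts on $\CM=\mathbb C[x_1^{\pm1},\ldots,x_N^{\pm1}]$, with $X_i$ acting as $x_i$ and $T_i$ as the first of the operators:
$$
T_i^x=\frac1v\left(1+\frac{x_{i+1}-qx_i}{x_i-x_{i+1}}(1-s_i^x)\right),\qquad
T_i^y=\frac1v\left(1+\frac{y_i-qy_{i+1}}{y_{i+1}-y_i}(1-s_i^y)\right).
$$
Here $s_i$ is the simple transposition. These operators are linear over $s_i$-invariant functions, they send $1$ to $v^{-1}$, and:
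\begin{equation}
\label{eqn:bern}
T_i^xx_{i+1}T_i^x=x_i,\qquad T_i^yy_iT_i^y=y_{i+1}.
\end{equation}
Let $\Sym$ be the sum over all permutations of $z_1,\ldots,z_N$, and put:
$$
\Omega(z)=\prod_{i<j}\frac{1-z_i/z_j}{1-qz_i/z_j}.
$$
For any function $F(x,y)$ and any constant $c\neq0$, we have:
\begin{equation}
\label{eqn:adj}
\Sym\big[\Omega(z)\,(T_i^xF)(z,c/z)\big]=\Sym\big[\Omega(z)\,(T_i^yF)(z,c/z)\big].
\end{equation}
Indeed, the two fractions in $T_i^x$ and $T_i^y$ become equal, and their product with $\Omega$ is $s_i$-invariant. In particular, $T_i^y$ is adjoint to $T_i^x$ for the pairing $\langle g,f\rangle=\int g(1/z)f(z)\Omega(z)$. Here $\int$ is the average over a torus $|z_1|=\ldots=|z_N|$, that is, the constant term.

\subsection{Lattices}
\label{sub:lattices}

Suppose that $Q=q^{-1}$ is a prime power. Let $V$ be a vector space with basis $\mathbf e_1,\ldots,\mathbf e_N$ over $\BF_Q((\mathsf p))$. For $\la\in\BZ^N$, let $L_\la$ be the lattice spanned by the $\mathsf p^{\la_i}\mathbf e_i$. Define a chain of lattices by:
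$$
W_{kN+u}=\mathsf p^kL_{(1^u0^{N-u})},\qquad k\in\BZ,\quad 0\le u\le N,
$$
and let $I\subset GL(V)$ be its stabilizer. We use the following standard facts (\cite{HKP}, \cite[Ch.~V]{Mac}).

\begin{itemize}
\item $\CH_N$ is the algebra of compactly supported $I$-biinvariant measures on $GL(V)$. The element $T_i$ is $v$ times the indicator of $Is_iI$, where $I$ has volume $1$. The element $\Pi$ is the indicator of the coset which carries each $W_i$ to $W_{i+1}$.
\item $\CM$ is the module of finitely supported $I$-invariant functions on the set of lattices. It has a basis of indicators $\mathbf 1_\la$ of the orbits $IL_\la$, and $\mathbf 1_0=1$. The function $\mathbf 1_{s_i\la}$ is a multiple of $T_i\mathbf 1_\la$ or of $T_i^{-1}\mathbf 1_\la$. If $\la_1\ge\ldots\ge\la_N$, then $\mathbf 1_\la$ is a multiple of $x^\la$.
\item Let $(\mathsf S_df)(L)$ be the sum of $f(L')$ over all $L'\subset L$ of colength $d$. Then
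\begin{equation}
\label{eqn:satake}
\mathsf S_d=v^{-d(N-1)}h_d(X_1^{-1},\ldots,X_N^{-1}),
\end{equation}
where $h_d$ is the complete symmetric function.
\end{itemize}

\subsection{The deformed kernel}

Let $S$ be the shift $e_i\mapsto e_{i+1}$ on $\ell^2(\BN)$. For $|x|,|qy|<1$, define bounded operators:
\begin{equation}
\label{eqn:xi}
\xi^1(x,y)=1-(1-q)(1-xy)(1-qyS)^{-1}(1-xS^*)^{-1},\qquad \xi^0=1+S(\xi^1-1)S^*.
\end{equation}
Thus $\xi^0$ is the block matrix $1\oplus\xi^1$. Fix $k\ge0$. For a word $\e\in\{0,1\}^N$, put:
$$
K=\frac{\prod_{i<j}(1-qx_iy_j)}{\prod_{i\le j}(1-x_iy_j)},\qquad
\bK_\e=K\cdot{\textstyle\bigwedge^{k+1}}\big(\xi^{\e_1}(x_1,y_1)\cdots\xi^{\e_N}(x_N,y_N)\big).
$$
Let $K_{k,\e}$ be the diagonal matrix coefficient of $\bK_\e$ at $e_0\wedge\ldots\wedge e_k$. It is a power series whose monomials have the same degree in $x$ and in $y$. Clearly $K_{0,0^N}=K$ and $K_{k+1,0^N}=K_{k,1^N}$.

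\begin{lemma}
\label{lem:exchange}
If $\e_i\ge\e_{i+1}$, then $T_i^y\bK_\e=T_i^x\bK_{s_i\e}$.
\end{lemma}

\begin{proof}
We may assume $N=2$, since the remaining factors commute with both operators. Call a function bisymmetric if it is symmetric in $x_1,x_2$ and also in $y_1,y_2$.

Identify a matrix $(c_{ij})$ with the series $\sum c_{ij}\zeta^i\eta^j$, so that $f(S)g(S^*)$ becomes $f(\zeta)g(\eta)/(1-\zeta\eta)$. Then:
$$
\xi^1=\frac{(q-x\eta)(1-y\zeta)+(1-q)xy(1-\zeta\eta)}{(1-\zeta\eta)(1-qy\zeta)(1-x\eta)},\qquad
\xi^0-\xi^1=\frac{(1-q)(1-xy)}{(1-qy\zeta)(1-x\eta)},
$$
$$
\big[(1-x_1S^*)^{-1},(1-qy_2S)^{-1}\big]=\frac{qx_1y_2}{1-qx_1y_2}\cdot\frac1{(1-qy_2\zeta)(1-x_1\eta)}.
$$
Write $\ell_i=1-x_iy_i$, $\theta_i=1-\frac{(1-q)\ell_i}{1-qx_1y_2}$ and $Y=\prod_{i=1}^2(1-qy_i\zeta)(1-x_i\eta)$. Use the commutator to move $S$ to the left of $S^*$. This shows that $Y$ times the series of $\xi^1(x_1,y_1)\xi^1(x_2,y_2)$ is a bisymmetric series plus:
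$$
q(1-q)\left(x_1y_1+x_2y_2+\frac{(1-q)\ell_1\ell_2\,x_1y_2}{1-qx_1y_2}\right)=q(1-q)\left(1+x_1x_2y_1y_2-\frac1K\right).
$$
Now add the rank one terms $\xi^0-\xi^1$. For $\e=11,10,01$ we obtain
$$
\xi^{\e_1}(x_1,y_1)\xi^{\e_2}(x_2,y_2)=Z+(1-q)B^\e/Y,
$$
where $Z$ is bisymmetric and independent of $\e$, and:
\begin{gather*}
B^{11}=-q/K,\qquad B^{10}=-q/K+\ell_2(\theta_1-qy_1\zeta)(1-x_1\eta),\\
B^{01}=-q/K+\ell_1(1-qy_2\zeta)(\theta_2-x_2\eta).
\end{gather*}
As $2\times2$ matrices of coefficients, the last two are:
$$
B^{10}=\ell_2\begin{pmatrix}x_1y_1&-x_1\theta_1\\-qy_1&qx_1y_1\end{pmatrix},\qquad
B^{01}=\ell_1\begin{pmatrix}x_2y_2&-x_2\\-qy_2\theta_2&qx_2y_2\end{pmatrix}.
$$
Their determinants are $-q^2x_1y_1\ell_2/K$ and $-q^2x_2y_2\ell_1/K$.

Every minor of $Z+(1-q)B/Y$ is a combination of $1$, the entries of $B$ and $\det B$, with bisymmetric coefficients that do not depend on $B$. The case $\e=00$ follows from the case $\e=11$. So it suffices to check $T^yF=T^xF'$ for the following pairs $(F,F')$:
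\begin{gather*}
(1,1),\quad(K,K),\quad(x_1y_1\ell_2,\,x_2y_2\ell_1),\quad(x_1y_1\ell_2K,\,x_2y_2\ell_1K),\\
(y_1\ell_2K,\,y_2\theta_2\ell_1K),\quad(x_1\theta_1\ell_2K,\,x_2\ell_1K).
\end{gather*}
The first is trivial. Next, $K$ is a bisymmetric multiple of $(1-qx_1y_2)(1-x_2y_1)$, and both $vT^x-1$ and $vT^y-1$ send this polynomial to $(x_2-qx_1)(y_1-qy_2)$. By \eqref{eqn:bern}, the equality $T^yF=T^xF$ implies $T^y(x_1y_1F)=T^x(x_2y_2F)$. Subtracting $x_1x_2y_1y_2F$ gives the third and fourth pairs. The fifth pair is:
$$
F=\frac{y_1-qx_1y_1y_2}{(1-x_1y_1)(1-x_1y_2)},\qquad F'=\frac{y_2\big(q-q(x_1+x_2)y_2+x_2y_2\big)}{(1-x_1y_2)(1-x_2y_2)},
$$
and both $T^yF$ and $T^xF'$ equal $vy_2/(1-x_1y_2)$. The sixth follows from the fifth by the substitution $x_1\leftrightarrow y_2$, $x_2\leftrightarrow y_1$.
\end{proof}

\begin{lemma}
\label{lem:boundary}
{\rm(a)} The series $K_{k,(1,\e')}-x_1y_1K_{k,(0,\e')}$ does not depend on $y_1$.

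{\rm(b)} We have $K_{k,1^u0^{N-u}}\equiv q^uK_{k,0^N}$ modulo the ideal $(y_1,\ldots,y_u)$.
\end{lemma}

\begin{proof}
(a) The minor in $K_{k,\e}$ is linear in the wedge product of the first $k+1$ rows of $\xi^{\e_1}(x,y)$, where $x=x_1$ and $y=y_1$. View the rows as series in $\eta$, and multiply all of them by $1-x\eta$. Put:
$$
p=q-x\eta+(1-q)xy,\qquad \rho=(\eta-y)(q-x\eta).
$$
Subtract from each row of $\xi^1$ the preceding row times $qy$. The wedge product becomes $p\wedge\rho\wedge\eta\rho\wedge\ldots\wedge\eta^{k-1}\rho$. For $\xi^0$ we get $(1-x\eta)\wedge\rho\wedge\ldots\wedge\eta^{k-1}\rho$, because $\eta p=\rho+qy(1-x\eta)$. Since $p-xy(1-x\eta)=(1-xy)(q-x\eta)$, the required difference of wedge products is:
$$
(1-xy)\bigwedge_{i=0}^k\eta^i(q-x\eta).
$$
Finally, $(1-x_1y_1)K$ does not depend on $y_1$.

(b) The operator $\xi^1(x,0)$ multiplies $e_0$ by $q$, and agrees with $\xi^0(x,0)$ modulo $e_0$.
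\end{proof}

Define operators on $\CM$ by $\CD_{k,\e}f=\langle K_{k,\e}(x,\cdot),f\rangle$. For $c=kN+u\geq 0$ with $0\le u\le N$, write $\CD_c=\CD_{k,1^u0^{N-u}}$.

\begin{proposition}
\label{prop:operator}
In the setting of Subsection \ref{sub:lattices}, $\CD_c$ is multiplication by the function:
$$
\varphi_c(L)=\begin{cases}q^{\dim(L+W_c)/W_c}&\text{if }L\subset W_0,\\0&\text{otherwise.}\end{cases}
$$
\end{proposition}

\begin{proof}
Write $\CM=\CM^+\oplus\CM^-$, where the summands consist of the functions supported on $L\subset W_0$ and on $L\not\subset W_0$. Then $\CM^+$ is the space of polynomials, since both are generated from $1$ by $H_N$ and $\Pi$. The $H_N$-module $\CM^-$ is generated by dominant monomials $x^\la$ with $\la_N<0$. As $\Omega$ has no positive powers of $z_N$, the space $\CM^-$ is orthogonal to all polynomials in $y$. Hence $\CD_c$ kills $\CM^-$.

Lemma \ref{lem:exchange} gives $\CD_{k,\e}T_i=T_i\CD_{k,s_i\e}$ whenever $\e_i\ge\e_{i+1}$. As $\Omega$ has no negative powers of $z_1$, Lemma \ref{lem:boundary}(a) gives $\CD_{k,(1,\e')}X_1=X_1\CD_{k,(0,\e')}$ on $\CM^+$. In the same way, $\CD_0$ commutes with $H_N$ and $X_1$ on $\CM^+$. It fixes $1$, so it is the identity on $\CM^+$.

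We proceed by induction on $c=kN+u$, now with $1\le u\le N$. Since $\Pi=X_1T_1^{-1}\cdots T_{N-1}^{-1}$, the above relations give $\CD_c\Pi=\Pi\CD_{c-1}$ on $\CM^+$. Thus $\CD_c=\varphi_c$ on the functions supported on $L\subset W_1$. Both operators commute with $H_u$. So they agree on $\mathbf 1_\la$, for $\la\in\BN^N$, unless $\la_1=\ldots=\la_u=0$.

The remaining $\mathbf 1_\la$ span an $H_u$-submodule, which $X_1^{-1}$ sends into $\CM^-$. This submodule is therefore orthogonal to the ideal $(y_1)$, and by \eqref{eqn:bern} to $(y_1,\ldots,y_u)$. On it, Lemma \ref{lem:boundary}(b) gives $\CD_c=q^u\CD_{kN}=q^u\varphi_{kN}=\varphi_c$.
\end{proof}

Put $\Phi_c=t^{\deg}\CD_c$. In terms of lattices, this is multiplication by $t^{\dim W_0/L}\varphi_c(L)$. In each degree, $K_{k,\e}$ is a finite sum of products $f(x)g(y)$. So for $A\in\CH_N$ we have the equality of power series in $t$:
\begin{equation}
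\label{eqn:trace}
\Tr(A\,\Phi_c)=\int\Omega(z)\,\big(A^xK_{k,1^u0^{N-u}}\big)(z,t/z).
\end{equation}

\section{The shuffle algebra}
\label{sec:shuffle}

\subsection{Monotone links}

Remove two points from a horizontal circle on a torus, dividing this circle into arcs $J_1$ and $J_0$. Call the resulting surface $\Sigma$. A link in $\Sigma\times[0,1]$ is \emph{monotone} if the vertical coordinate of the torus increases strictly along it. We refer to the coordinate in $[0,1]$ as the height. Let $\CC$ be the span of monotone links, modulo monotone isotopy and the Hecke relation at a crossing. It is an algebra, in which $AB$ is obtained by stacking $A$ on top of $B$.

Cutting along the horizontal circle shows that:
$$
\CC=\bigoplus_{0\le u\le N}\CH_N/[H_u\otimes H_{N-u},\CH_N].
$$
Here the strands are numbered from left to right, and the first $u$ of them pass through $J_1$. Braid words are read from right to left. The element $\Pi$ shifts every strand one place to the right, and in $T_i$ the strand moving to the right is on top.

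If the strands $1,\ldots,N$ are placed at decreasing heights, then $X_i$ takes the $i$-th strand around the horizontal circle at its own height. For any word $\e$, let $(\e,A)$ be the closure of $A$ obtained by sliding the $i$-th endpoints, at their own height, into $J_{\e_i}$. Then:
\begin{equation}
\label{eqn:links}
(\e,T_iA)=(s_i\e,AT_i)\quad\text{if }\e_i\ge\e_{i+1},\qquad\quad(\e,A)(\e',A')=(\e\e',A\otimes A').
\end{equation}
In the last formula, $A$ acts on the first group of variables and $A'$ on the second.

\subsection{The homomorphism}

Consider symmetric functions on the tori $|z_i|=\sqrt{qt}$ with values in bounded operators on $\bigwedge^{k+1}\ell^2(\BN)$. They form an algebra under the shuffle product:
$$
R*R'=\frac1{N!\,N'!}\Sym\Big[R(z_1,\ldots,z_N)R'(z_{N+1},\ldots,z_{N+N'})\prod_{i\le N<j}\omega\Big(\frac{z_j}{z_i}\Big)\Big],
$$
where $\omega(x)=\frac{(x-1)(x-qt)}{(x-q)(x-t)}$ is the kernel used in \cite{GN}.

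\begin{proposition}
\label{prop:hom}
There is a homomorphism from $\CC$ to this shuffle algebra, given by:
$$
\CR(\e,A)=v^{-N}\Sym\big[\Omega(z)\,(A^x\bK_\e)(z,t/z)\big].
$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:exchange} and \eqref{eqn:adj}, the formula respects the first relation in \eqref{eqn:links}, so it is well defined on $\CC$. In a product, the factors of $K$ which involve both groups of variables are symmetric in each group. They commute with $A\otimes A'$, and together with the corresponding factors of $\Omega$ they specialize to $\prod\omega(z_j/z_i)$.
\end{proof}

Call an element of $\CC$, with coefficients depending on $v$, \emph{self-dual} if its image under $\CR$ is invariant under $q\leftrightarrow t$ for every $k$. Since $\omega$ is invariant, the self-dual elements form a $\BQ$-subalgebra.

\subsection{Power sums}

The sum of the spaces $H_l/[H_l,H_l]$ is the ring $\Lambda$ of symmetric functions. The symmetrizer $\bh_l$, which is the idempotent with $T_i\bh_l=v^{-1}\bh_l$, corresponds to $h_l$. Let $C$ be a simple closed monotone curve in $\Sigma$. Inserting an element of $H_l$ in $l$ parallel copies of $C$ gives a ring homomorphism $f\mapsto f(C)$ from $\Lambda$ to $\CC$. We normalize the power sums by:
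$$
P_l(C)=\frac{p_l(C)}{v^{-l}-v^l}.
$$
Let $\alpha$ be a monotone arc which crosses a thin annulus around $C$ from right to left. Let $\tau$ be the operation which makes an arc take one more turn along $C$, in the direction of $C$.

\begin{lemma}[\cite{Mor}]
\label{lem:morton}
We have $P_l(C)\alpha-\alpha P_l(C)=\tau^l\alpha$. For an arc crossing from left to right, the sign is opposite.
\end{lemma}

\begin{proof}
We recall the argument, to make clear that it uses only monotone isotopies. With $[l]=\frac{v^l-v^{-l}}{v-v^{-1}}$, we have:
$$
[l+1]\,\bh_{l+1}=\sum_{j=0}^lv^{l-j}\,T_{l+1-j}\cdots T_l\,\bh_l.
$$
Join the outputs $2,\ldots,l+1$ to the inputs $1,\ldots,l$ around the annulus, and call the resulting tangle $Y_l$. The term $j=l$ gives $h_l(C)\alpha$. In every other term, the factors $T_i$ slide around the annulus and are absorbed by $\bh_l$. So $Y_l=h_l(C)\alpha+v\tau Y_{l-1}$. The same expansion with $T_i$ and $v$ inverted gives $Y_l=\alpha h_l(C)+v^{-1}\tau Y_{l-1}$. For the generating series $Y(s)=\sum Y_ls^l$ and $H(s)=\sum h_l(C)s^l$, this reads:
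\begin{equation}
\label{eqn:morton}
H(s)\alpha=(1-vs\tau)Y(s),\qquad\alpha H(s)=(1-v^{-1}s\tau)Y(s).
\end{equation}
Left multiplication, right multiplication and $\tau$ commute, so we may eliminate $Y(s)$ and take logarithms. This gives the first claim. Turning the thickened annulus over gives the second.
\end{proof}

\begin{lemma}
\label{lem:euclid}
Let $C$ have $N\ge2$ strands. Then there are simple monotone curves $C',C''$ with fewer strands such that, for every $l$, the element $P_l(C)$ lies in the $\BQ$-algebra generated by $P_l(C'')$ and $P_1(C'),\ldots,P_l(C')$.
\end{lemma}

\begin{proof}
Insert a crossing between two neighboring strands of $C$. This produces two simple curves $C',C''$ which meet once, and $C$ is the Dehn twist of $C''$ along $C'$. Near $C'$, put the $l$ parallel strands of $P_l(C'')$ at different heights. Let $\tau_i$ add a turn to the $i$-th of them, at its own height. By Lemma \ref{lem:morton}, the commutator with $P_j(C')$ acts on all such configurations as $\pm(\tau_1^j+\ldots+\tau_l^j)$. On the other hand, $P_l(C)=\tau_1\cdots\tau_lP_l(C'')$. We conclude by Newton's identities.
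\end{proof}

\begin{theorem}
\label{thm:selfdual}
The element $P_l(C)$ is self-dual for every $l\geq 1$ and every simple closed monotone curve $C$.
\end{theorem}

\begin{proof}
A curve with one strand has the form $C=(\e,X_1^d)$, and then:
$$
\CR(P_1(C))=\frac{z^d}{(1-q)(1-t)}\,{\textstyle\bigwedge^{k+1}}\xi^\e(z,t/z).
$$
This is symmetric in $q$ and $t$ by \eqref{eqn:xi}. By Lemma \ref{lem:euclid}, the theorem follows for $l=1$ and all $C$. By the same lemma, it remains to treat arbitrary $l$ for curves with one strand. Changing $d$ multiplies $\CR(P_l(C))$ by a power of $z_1\cdots z_l$, so we take $d=0$.

Let $\partial$ be multiplication by the central element $\sum X_i^{-1}$. It is a derivation of $\CC$, and $\CR$ turns it into multiplication by $\sum z_i^{-1}$. Consider the simple curves $C_l=(\e^l,\Pi^{-1})=\tau^{l-1}C_1$. It suffices to prove that:
\begin{equation}
\label{eqn:der}
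\partial P_l(C)=P_1(C_l).
\end{equation}
The definition of $X_i$ gives $\partial h_l(C)=[l]\cdot(\e^l,\Pi^{-1}\bh_l)$. This is the element $Y_{l-1}$ for $\alpha=C_1$, so $\partial H(s)=sY(s)$.

Make $\Lambda[\tau]$ a $\Lambda$-bimodule, on which $p_l$ acts from the left as $p_l$ and from the right as $p_l-(v^{-l}-v^l)\tau^l$. By Lemma \ref{lem:morton}, $f\tau^j\mapsto f(C)C_{j+1}$ is a map of bimodules. Compose it with the derivation:
$$
\Lambda\longrightarrow\Lambda[\tau],\qquad f\longmapsto\frac{f\cdot1-1\cdot f}{(v^{-1}-v)\tau}.
$$
The composite sends $\sum h_ls^l$ to $sH(s)(1-vs\tau)^{-1}C_1$, which equals $sY(s)$ by \eqref{eqn:morton}. Hence it coincides with $f\mapsto\partial f(C)$. Its value on $p_l$ is $[l]C_l$, which proves \eqref{eqn:der}.
\end{proof}

\section{Counting lattices}
\label{sec:count}

\subsection{The traces}

From now on, fix $n\ge1$ and $0\le r\le\delta$. With the convention $g_0=0$, put:
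$$
m=g_r+1,\qquad N=an,\qquad\kappa=n\delta+ab\binom n2.
$$
Let $0\le j\le n$, and let $f,g\in\Lambda$ be represented by $\mathbf f\in H_{n-j}$ and $\mathbf g\in H_j$. Using \eqref{eqn:satake} as the definition of $\mathsf S_d$ for general $q$, set:
$$
\CT(f,g)=\Tr\big(\Pi^{nb}(\mathbf f\otimes\mathbf g)\,\mathsf S_{nb}\,\Phi_{nm-j}\big),\qquad\CU(f,g)=\CT(f^*,g^*).
$$
Here $f\mapsto f^*$ is the homomorphism $p_l\mapsto p_l/(1-q^l)$. By \eqref{eqn:trace}, these are convergent series in $t$ whose coefficients are rational in $v$. We may therefore compute them under the assumption that $Q=q^{-1}$ is a prime power larger than $n$.

\begin{corollary}
\label{cor:sym}
If $f$ and $g$ have rational coefficients, then $q^\kappa\,\CU(f,g)$ is symmetric in $q$ and $t$.
\end{corollary}

\begin{proof}
Write $nm-j=kN+u$. Since $\gcd(a,b)=1$, the closure of $\Pi^{nb}$ consists of $n$ parallel copies of a simple curve. The first $n-j$ copies are not separated by a puncture, and neither are the last $j$. So
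$$
(1^u0^{N-u},\Pi^{nb}(\mathbf f\otimes\mathbf g))=f(C')\,g(C'')
$$
for two disjoint simple curves $C',C''$. We have $v^lp_l^*(C)=P_l(C)$, so $v^nf^*(C')g^*(C'')$ is self-dual by Theorem \ref{thm:selfdual}. By \eqref{eqn:satake} and \eqref{eqn:trace}, $\CU(f,g)$ is a symmetric constant term times $v^{N-n-nb(N-1)}=q^{-\kappa}$.
\end{proof}

\subsection{Graded lattices}

Let $E=\BF_Q^n$. A \emph{graded lattice} is a sequence $M=(M_i)_{i\in\BZ}$ of subspaces of $E$ such that $M_i\subset M_{i+a}$, with $M_i=0$ for $i<0$ and $M_i=E$ for large $i$. For $w\in GL(E)$, let $\CX_w$ be the set of graded lattices satisfying:
$$
M_i\subset M_{i+b}\quad\text{if }a\nmid i,\qquad\quad wM_i\subset M_{i+b}\quad\text{if }a\mid i.
$$
Write $d_i=\dim M_i$ and $\bd=(d_i)$, and put:
$$
D(\bd)=\sum_i(d_i-d_{i-a})\sum_{s=1}^b(n-d_{i+s}),\qquad
\wt(M)=\wt(\bd)=q^{-D(\bd)+\sum_{i<m-1}d_i}\;t^{\sum_{i\ge0}(n-d_i)}.
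$$
For a subspace $F\subset E$, define two functions on its stabilizer $P_F\subset GL(E)$:
$$
U'_F(w)=\sum_{M\in\CX_w}\wt(M)\,q^{\dim(M_{m-1}+F)},\qquad
U''_F(w)=\sum_{M\in\CX_w,\ M_0\subset F}\wt(M)\,q^{d_{m-1}}.
$$
We extend them linearly to the group algebra of $P_F$. Choose a complete flag through $F$, with stabilizer $B$, and regard $H_n$ as the $B$-biinvariant part of the group algebra of $GL(E)$. The first strands correspond to $E/F$ and the last ones to $F$.

\begin{proposition}
\label{prop:count}
If $\dim F=j$, then $q^j\CT(f,g)=U'_F(\mathbf f\otimes\mathbf g)$. If $\dim F=n-j$, then $t^j\CT(f,g)=U''_F(\mathbf g\otimes\mathbf f)$.
\end{proposition}

\begin{proof}
Take $V=E((\varpi))$ and $\mathsf p=\varpi^a$. Let the chain $W$ refine $W_{ni}=\varpi^iE[[\varpi]]$ by the chosen flag. Let $\nu$ be an $I$-biinvariant measure on elements whose determinant has valuation $nb$, and let $\Phi$ be an $I$-invariant weight. Reading off the diagonal entries in the basis $\mathbf 1_\la$, we find:
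\begin{equation}
\label{eqn:orbital}
\Tr(\nu\,\mathsf S_{nb}\,\Phi)=\sum_L\Phi(L)\cdot\nu\{\gamma:\gamma L\subset L\}.
\end{equation}
For $\nu=\Pi^{nb}\mathbf x$ with $\mathbf x\in H_n$, the element $\gamma$ is $\varpi^b$ times a tuple $(w_i)_{i\in\BZ/a}$, plus uniformly distributed terms of higher degree. Here $w_0$ is distributed according to $\mathbf x$ and the other $w_i$ are uniform in $B$. Conjugation by $B^a\subset I$ makes $w_i=1$ for $i\ne0$, and does not change the distribution of $w=w_0$.

Every lattice $L\subset W_0$ has an associated graded lattice $M$, which we regard as the lattice $\prod\varpi^iM_i$. Let $\mathfrak g_s$ be the space of endomorphisms of $V$ which commute with $\mathsf p$ and have degree $s$ in $\varpi$. A homogeneous basis of $M$ has $d_i-d_{i-a}$ vectors of degree $i$. So the elements of $\mathfrak g_s$ which preserve $M$ have codimension:
$$
c_s=\sum_i(d_i-d_{i-a})(n-d_{i+s}).
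$$
Lifting this basis shows that the lattices with associated graded $M$ form one orbit of the group $1+\prod_{s>0}\mathfrak g_s$. This orbit has $Q^{\sum_{s>0}c_s}$ elements. Each of them is preserved by $\gamma$ with probability $Q^{-\sum_{s>b}c_s}$ if $M\in\CX_w$, and with probability $0$ otherwise. The product of these two powers is $Q^{D(\bd)}$. Proposition \ref{prop:operator} now gives the first formula.

For the second formula, apply \eqref{eqn:orbital} to $\mathbf x=\mathbf g\otimes\mathbf f$ and to the weight $t^j\Pi^j\Phi_{nm-j}\Pi^{-j}$. This weight is supported on $L\subset W_j$, where it equals $t^{\dim W_0/L}q^{\dim(L+W_{nm})/W_{nm}}$. So the right hand side is $U''_F(\mathbf g\otimes\mathbf f)$. On the left hand side, conjugation by $\Pi^{-j}$ puts $\mathbf f$ on the strands $1,\ldots,n-j$ and $\mathbf g$ on the strands $N-j+1,\ldots,N$. The closure is again the link $f(C')g(C'')$, so the trace is $t^j\CT(f,g)$.
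\end{proof}

\subsection{Unipotent characters}
\label{sub:unip}

Let $\rho^\la$ be the irreducible constituents of the space of functions on complete flags in $\BF_Q^l$. We label them so that $\rho^{(l)}$ is trivial and $\rho^{(1^l)}$ is the Steinberg representation. Their characters span the same space as the characters $\chi_\alpha(w)$, which count the $w$-stable flags of type $\alpha$. Say that an element $\nu$ of the group algebra has \emph{symbol} $f\in\Lambda$ if $\chi_\alpha(\nu)$ equals the Hall product of $h_\alpha$ and $f$ for all $\alpha$.

An element $\mathbf f\in H_l$ has symbol $f$. Say that $w$ has \emph{type} $\sigma$ if its characteristic polynomial is a product of distinct irreducible factors of degrees $\sigma_1,\sigma_2,\ldots$. Such an element has symbol $p_\sigma$. Moreover:
\begin{equation}
\label{eqn:symbols}
\frac{Q^{l+\binom l2}}{|GL_l|}\cdot1\ \text{ has symbol }e_l^*,\qquad\quad\frac{Q^l}{|GL_l|}\sum_{w\text{ unipotent}}w\ \text{ has symbol }h_l^*.
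\end{equation}
Indeed, the values of $\chi_\alpha$ on these elements are $\prod q^{\binom{\alpha_i}2}/(q)_{\alpha_i}$ and $\prod1/(q)_{\alpha_i}$. For the second one we use that $GL_l$ has $Q^{l^2-l}$ unipotent elements.

A graded lattice is a collection of $a$ flags, one for each residue modulo $a$. The conditions defining $\CX_w$ link these flags in a cycle. So each coefficient of $U'_F$ or $U''_F$ is a finite sum of traces $\Tr(w\Theta)$ on spaces of functions on partial flags, with $P_F$-equivariant operators $\Theta$. In such a space, the invariants of the unipotent radical of $P_F$ are a sum of permutation representations on pairs of flags in $F$ and $E/F$.

Consequently, in Proposition \ref{prop:count} we may replace $\mathbf f$ and $\mathbf g$ by \emph{any} elements with symbols $f$ and $g$, averaged over the unipotent radical. For a single element $w\in P_F$ with squarefree characteristic polynomial, no averaging is needed, since all elements of its coset are conjugate in $P_F$.

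\section{The identities}
\label{sec:id}

\subsection{The sum side}

Put $|\bn|=\sum n_g$ and $\kappa'=(a+b)\binom n2+n\,|\Gamma\cap[0,m)|$.

\begin{proposition}
\label{prop:sum}
We have:
$$
q^\kappa\sum_{j=0}^n(-t)^j\,\CU(e_{n-j},h_j)=q^{\kappa'}\sum_{\bn:\ n_{g_\delta}\le n}\frac{t^{n\delta-|\bn|}\,\Psi_r(\bn;q)}{(q)_{n-n_{g_\delta}}}.
$$
\end{proposition}

\begin{proof}
Use the second formula of Proposition \ref{prop:count} with the elements \eqref{eqn:symbols}, and average over $F$. The sum over $j$ becomes:
$$
\frac{Q^n}{|GL_n|}\sum_{w\text{ unipotent}}\ \sum_{M\in\CX_w}\wt(M)\,q^{d_{m-1}}\sum_{M_0\subset F\subset\ker(w-1)}(-1)^{n-\dim F}Q^{\binom{\dim F}2}.
$$
Fix $M$ with $M_0\ne E$. If $w$ is the identity on $M_0$ and $M\in\CX_w$, then $M_0\subset M_{i+b}$ for all $i\in a\BN$. So the same conditions hold after adding to $w$ any map $E/M_0\to M_0$. Sum over these maps, keeping the action $\bar w$ on $E/M_0$ fixed. A given subspace $F/M_0\subset\ker(\bar w-1)$ of dimension $s$ occurs for a proportion $Q^{-d_0s}$ of them. Since $\binom{d_0+s}2=\binom{d_0}2+d_0s+\binom s2$, the result is a multiple of:
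$$
\sum_{\bar F\subset\ker(\bar w-1)}(-1)^{\dim\bar F}Q^{\binom{\dim\bar F}2}.
$$
This vanishes by the $q$-binomial theorem, because $\bar w$ is unipotent and so $\ker(\bar w-1)\ne0$. Only the terms with $M_0=E$ and $w=1$ remain:
\begin{equation}
\label{eqn:normalized}
\sum_j(-t)^j\,\CU(e_{n-j},h_j)=\frac{q^{\binom n2}}{(q)_n}\sum_{M\in\CX_1,\ M_0=E}\wt(M)\,q^{d_{m-1}}.
\end{equation}

The rest is the computation of \cite{HJO}, which we include for completeness. For these $M$ we have $\bd=n1_\Gamma+\bn$, where $\bn$ is as in the Introduction and $n_{g_\delta}\le n$. Choose the flags in the residue classes $-b,-2b,\ldots$ in turn, and in each class choose $M_i$ between $M_{i-a}$ and $M_{i+b}$ for increasing $i$. The number of $M$ with given $\bd$ is then:
\begin{equation}
\label{eqn:binomials}
\prod_i\binom{d_{i+b}-d_{i-a}}{d_i-d_{i-a}}_Q=Q^{\sum_i(d_i-d_{i-a})(d_{i+b}-d_i)}\prod_i\frac{(q)_{d_i-d_{i-a-b}}}{(q)_{d_i-d_{i-a}}(q)_{d_i-d_{i-b}}}.
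\end{equation}
In the last product, the factors with $i\in G$ are those of $\Psi_r$. Among $i\in\Gamma$, only the multiples of $a$ or $b$ in $[0,ab]$ contribute, and they telescope to $(q)_n/(q)_{n-n_{g_\delta}}$.

It remains to collect the powers of $Q$. Let $\beta(\mathbf u,\mathbf u')=\sum_{i,j}\psi(j-i)u_iu'_j$, where $\psi=1_{[0,a)}-1_{[b,a+b)}$. The sum of $D(\bd)$ and the exponent in \eqref{eqn:binomials} is $\beta(\bd,n-\bd)$. From $\sum_{i\in\Gamma}s^i=\frac{1-s^{ab}}{(1-s^a)(1-s^b)}$ we get that the convolution $\psi*1_\Gamma$ equals $1_{[0,ab)}$. We also have $1-1_\Gamma(i)=1_\Gamma(g_\delta-i)$. Therefore:
$$
\beta(1_\Gamma,1-1_\Gamma)=\delta,\qquad\beta(1_\Gamma,\bn)=\beta(\bn,1-1_\Gamma)=|\bn|,
$$
and so $\beta(\bd,n-\bd)=\delta n^2-\dinv(\bn)$. Finally, substitute in \eqref{eqn:normalized} the equalities:
$$
\sum_{i<m}d_i=n\,|\Gamma\cap[0,m)|+n_{g_1}+\ldots+n_{g_r},\qquad\kappa+\binom n2-\delta n^2=(a+b)\binom n2.\qedhere
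$$
\end{proof}

\subsection{The cylindric side}

We now evaluate the same combination with $(-t)^j$ replaced by $(-q)^j$. Fix a nonzero $\phi\in E^*$, with stabilizer $P_\phi\subset GL(E)$. An element of type $\sigma$ splits $E$ into simple summands. For each $\sigma\vdash n$, choose $w_\sigma$ of type $\sigma$ such that $\phi$ is nonzero on all these summands. For a function $Y$ on $GL(E)$, put:
$$
\mathsf A(Y)=\sum_{\sigma\vdash n}\frac{\sgn(\sigma)}{z_\sigma}\,Y(w_\sigma),
$$
where $z_\sigma$ is the order of the centralizer in $S_n$ of a permutation of cycle type $\sigma$.

\begin{lemma}
\label{lem:mirabolic}
Let $\Theta$ be a $P_\phi$-equivariant operator on the functions on a variety of incomplete flags in $E$. Then $\mathsf A$ kills the function $w\mapsto\Tr(w\Theta)$.
\end{lemma}

\begin{proof}
The Steinberg representation does not occur in this space. So our function lies in the span $\CZ$ of the functions $\Tr(w\Theta')$ with $\Theta'\in\End_{P_\phi}(\rho^\la)$ and $\la\ne(1^n)$.

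By Zelevinsky's branching rule \cite[\S13]{Zel}, the restriction of $\rho^\la$ to $P_\phi$ is multiplicity free, with one constituent for each nonempty vertical strip that can be removed from $\la$. The number of such strips equals the number of ways to write $\la=\alpha\cup\alpha'$ with partitions $\alpha$ and $\alpha'\ne\emptyset$. Hence $\dim\CZ$ is at most the number of pairs $(\alpha,\alpha')$ of total size $n$ with $\alpha'\ne\emptyset$ and $\alpha\cup\alpha'\ne(1^n)$.

For such a pair, let $\chi_{\alpha,\alpha'}(w)$ count the $w$-stable flags of type $(\alpha,\alpha')$ whose member of dimension $|\alpha|$ lies in $\ker\phi$. This function belongs to $\CZ$. Let $w$ have type $\sigma\cup\sigma'$, with $\phi$ vanishing exactly on the summands indexed by $\sigma$. Then $\chi_{\alpha,\alpha'}(w)=0$ if $|\alpha|>|\sigma|$. If $|\alpha|=|\sigma|$, it is the Hall product of $h_\alpha\otimes h_{\alpha'}$ and $p_\sigma\otimes p_{\sigma'}$. So the $\chi_{\alpha,\alpha'}$ are linearly independent, and they form a basis of $\CZ$.

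The same evaluation shows that $\mathsf A(\chi_{\alpha,\alpha'})=0$ for $\alpha\ne\emptyset$. For $\alpha=\emptyset$ we get the Hall product of $h_{\alpha'}$ and $e_n$, which vanishes because $\alpha'\ne(1^n)$.
\end{proof}

Let $\mathcal S$ be the set of sequences $\bd$ with $d_i=0$ for $i<0$ and $d_i=n$ for large $i$, such that:
$$
d_i\le d_{i+a},\qquad d_i\le d_{i+b},\qquad d_{i+a+b}\le d_i+1\quad\text{for all }i,\qquad\text{and}\qquad d_{m-1}=0.
$$

\begin{proposition}
\label{prop:cyl}
We have $\displaystyle\sum_{j=0}^n(-q)^j\,\CU(e_{n-j},h_j)=\sum_{\bd\in\mathcal S}\wt(\bd)$.
\end{proposition}

\begin{proof}
Expand in power sums:
$$
\sum_j(-q)^je_{n-j}\otimes h_j=\sum_\sigma\frac{\sgn(\sigma)}{z_\sigma}\prod_i\big(p_{\sigma_i}\otimes1-q^{\sigma_i}\cdot1\otimes p_{\sigma_i}\big).
$$
By the first formula of Proposition \ref{prop:count} and Subsection \ref{sub:unip}, the left hand side of the proposition equals:
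$$
\sum_\sigma\frac{\sgn(\sigma)}{z_\sigma\prod_i(1-q^{\sigma_i})}\sum_J(-1)^{|J|}\,U'_{E_J}(w_\sigma).
$$
Here $J$ runs over the sets of simple summands for $w_\sigma$, and $E_J$ is their sum.

Call a linear form generic if it is nonzero on every summand. A random form is generic with probability $\prod(1-q^{\sigma_i})$, and it kills $M_{m-1}+E_J$ with probability $q^{\dim(M_{m-1}+E_J)}$. The centralizer of $w_\sigma$ preserves $\CX_{w_\sigma}$ and acts transitively on generic forms. So by inclusion--exclusion our expression is $\sum_\bd\wt(\bd)\,\mathsf A(Y_\bd)$, where:
$$
Y_\bd(w)=\#\{M\in\CX_w:\ \dim M_i=d_i\text{ for all }i,\ M_{m-1}\subset\ker\phi\}.
$$
This number is the trace of a cyclic product of $w$, of $a$ correspondences between flag varieties which are $GL(E)$-equivariant, and of one $P_\phi$-equivariant projector.

Suppose that $d_{i+a+b}\ge d_i+2$ for some $i$. The correspondence between the residue classes $i$ and $i+b$ factors through the variety of flags:
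$$
\ldots\subset M_{i-a}\subset M_i\subset M_{i+a+b}\subset M_{i+2a+b}\subset\ldots
$$
If $a\mid i$, the members in the class of $i$ are first moved by $w$. These flags are incomplete. Since $w$ commutes with the correspondences, $Y_\bd$ has the form considered in Lemma \ref{lem:mirabolic}, and $\mathsf A(Y_\bd)=0$.

Otherwise, all $a$ flags are complete. If $i$ is the first index in its class with $d_i=l>0$, then $d_{i+b}\le d_{i-a}+1=l$. So each flag determines the next one, and $Y_\bd(w)$ counts the complete $w$-stable flags whose member of dimension $d_{m-1}$ lies in $\ker\phi$. At $w_\sigma$ this number is $n!$ if $\sigma=(1^n)$ and $d_{m-1}=0$, and is zero in all other cases. Thus $\mathsf A(Y_\bd)$ is $1$ for $\bd\in\mathcal S$ and $0$ otherwise.
\end{proof}

\subsection{Proofs of the main theorems}

Let $\Delta=\{i\ge0:m-1-i\notin\Gamma\}$. This is the largest $\Gamma$-stable subset of $\BN$ which omits $m-1$. Since $i\in\Gamma$ if and only if $g_\delta-i\notin\Gamma$, we have $\Gamma_r=\Delta+g_\delta-g_r$. For $\bd\in\mathcal S$ and $1\le l\le n$, put:
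$$
\Delta_l=\{i:d_i\ge l\}-(l-1)(a+b).
$$
The conditions defining $\mathcal S$ say exactly that $\Delta\supset\Delta_1\supset\ldots\supset\Delta_n$ are nonempty $\Gamma$-stable sets. Therefore the formula $\pi_\bd(i+g_\delta-g_r)=\#\{l:i\notin\Delta_l\}$ gives a bijection from $\mathcal S$ to the cylindric partitions on $\Gamma_r$ with values at most $n$. Under this bijection:
$$
\sum_{i\ge0}(n-d_i)=|\pi_\bd|+\kappa'.
$$

\begin{theorem}
\label{thm:qt}
For $n\ge1$ and $0\le r\le\delta$, the following identity holds in $\BZ[q^{\pm1}][[t]]$:
$$
\sum_{\bd\in\mathcal S}q^{\kappa-D(\bd)+\sum_{i<m}d_i}\;t^{|\pi_\bd|}=\sum_{\bn:\ n_{g_\delta}\le n}\frac{q^{n\delta-|\bn|}\,\Psi_r(\bn;t)}{(t)_{n-n_{g_\delta}}}.
$$
\end{theorem}

\begin{proof}
By Corollary \ref{cor:sym}, exchanging $q$ and $t$ turns the left hand side of Proposition \ref{prop:sum} into $q^\kappa$ times the left hand side of Proposition \ref{prop:cyl}. Compare the right hand sides and divide by $t^{\kappa'}$.
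\end{proof}

For $n=1$ and $r=0$, this is the symmetry of the rational $q,t$-Catalan numbers, which follows from \cite{GN,Mel}.

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
Set $q=1$ in Theorem \ref{thm:qt}, and rename $t$ as $q$:
\begin{equation}
\label{eqn:finite}
\sum_{\max\pi\le n}q^{|\pi|}=\sum_{\bn:\ n_{g_\delta}\le n}\frac{\Psi_r(\bn;q)}{(q)_{n-n_{g_\delta}}}.
\end{equation}
This is trivially true for $n=0$ as well. Multiply by $(1-z)z^n$, sum over $n$, and use $\sum z^l/(q)_l=1/(z;q)_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Formula \eqref{eqn:binomials} with $n=n_{g_\delta}$ shows that $(q)_{n_{g_\delta}}\Psi_r(\bn;q)$ is a monomial times a product of $q$-binomial coefficients. So each $\Psi_r(\bn;q)$ has nonnegative coefficients. By \eqref{eqn:finite}, their sum converges as a formal series, and letting $n\to\infty$ gives:
$$
\sum_\bn\Psi_r(\bn;q)=(q)_\infty\sum_\pi q^{|\pi|}.
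$$
Read $\pi$ along the residue classes $0,b,\ldots,(a-1)b$ modulo $a$. It becomes a cylindric partition in the sense of \cite{GK}, with rank $a$, level $b$ and profile $(b-\mu_1+\mu_a,\mu_1-\mu_2,\ldots,\mu_{a-1}-\mu_a)$. By the product formula of Borodin \cite{Bor}, in the form given in \cite{FW} and \cite[Section 1]{War}:
$$
(q)_\infty\sum_\pi q^{|\pi|}=\frac{(q^{a+b};q^{a+b})_\infty^{a-1}}{(q)_\infty^{a-1}}\prod_{1\le i<j\le a}\theta\big(q^{\mu_i-\mu_j+j-i};q^{a+b}\big),
$$
where $\theta(x;p)=(x;p)_\infty(p/x;p)_\infty$. By \cite{ASW,FW}, this is the stated character of $\mathcal W_a(a,a+b)$.

In this product, the exponent of $(1-q^i)^{-1}$ is zero if $a+b$ divides $i$. Otherwise it is $a-1-|A\cap(A+i)|=|A\setminus(A+i)|-1$. The latter number is nonnegative: $|A|=a$ is coprime to $a+b$, so $A$ is not stable under a nonzero translation.
\end{proof}

\subsection{An example in rank four}

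For $(a,b)=(4,5)$ we have $G=\{1,2,3,6,7,11\}$, and Theorem \ref{thm:main} evaluates seven sixfold sums. Each equals $\prod(1-q^i)^{-p(i)}$, where $p$ has period $9$, $p(0)=0$ and $p(9-i)=p(i)$. The remaining values are:
$$
\begin{array}{c|c|c}
r&\mu&p(1),p(2),p(3),p(4)\\\hline
0&(3,2,1,0)&3,0,2,1\\
1&(3,2,0,0)&2,2,1,1\\
2&(3,1,0,0)&2,2,0,2\\
3&(2,1,0,0)&2,1,2,1\\
4&(2,0,0,0)&1,2,2,1\\
5&(1,0,0,0)&1,1,2,2\\
6&(0,0,0,0)&0,1,2,3
\end{array}
$$
The first row is the identity of \cite{HLO}, and the last row is the vacuum character of $\mathcal W_4(4,9)$.

\end{document}
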